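# Ramanujan Expanders from Arbitrary Expanders via Local Switchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every bounded degree expander can be turned, locally, into a Ramanujan graph. Fix $d\ge3$ and let $X$ be an expander on $n$ vertices, with $n$ large and $dn$ even. Then there is a $d$-regular graph on the same vertices whose nontrivial eigenvalues lie in $(-2\sqrt{d-1},2\sqrt{d-1})$ and whose edges join vertices at distance $O(\log d)$ in $X$. A randomized algorithm finds it in expected polynomial time. In particular, expansion $\lambda$ is reached with degree at most $4/\lambda^2+2$, where the local transformation of Jeronimo, Mittal, Roy and Wigderson needs degree $O(d_0/\lambda^{2+o(1)})$ for an input of degree $d_0$.

Our graph is a configuration model in which half-edges may be matched only inside clusters of bounded size. We use switchings to compare its spectral edge with that of a uniformly random regular graph.

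## 1 Introduction

### 1.1 Background

A $(d,\lambda)$-expander is a $d$-regular graph whose normalized adjacency matrix has second singular value at most $\lambda$. In an infinite family, the Alon–Boppana bound [Nil91] forces $\lambda\ge 2\sqrt{d-1}/d$. Graphs meeting this bound are called *Ramanujan*. They have been obtained from number theory [LPS88, Mar88], from interlacing in the bipartite case [MSS15], at random [HMY24], and recently by a deterministic algorithm in every degree [OAI26]. These constructions choose their edges freely.

Amplification instead starts from a given graph $X$ and uses only short walks in it. Building on [RVW00, BT08, TS17], Jeronimo, Mittal, Roy and Wigderson [JMRW22, Theorem 1.1] turn any $(d_0,\lambda_0)$-expander into a $\lambda$-expander of degree $O(d_0/\lambda^{2+o(1)})$, using walks of length $O(\log(1/\lambda))$. The scalar form of this amplification has since been sharpened [CC26] and simplified [HMZ26], still with a subpolynomial loss. Sparsifying a power of $X$ [BSS08] loses only a constant factor, but gives a weighted irregular graph. Local constructions of large girth appear in [Kun13, BFK20], and they do not aim at the Ramanujan bound. This leaves the following question.

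> *Can every expander be amplified locally to one that is exactly Ramanujan?*

### 1.2 Main Results

The answer is yes, in every degree.

**Theorem 1.1 (Main).** *For all $d_0$ and $\lambda_0<1$ there is a constant $C$ with the following property. Let $d\ge3$, and let $X$ be a $(d_0,\lambda_0)$-expander on $n\ge n_0(d,d_0,\lambda_0)$ vertices, with $dn$ even. Then there is a simple $d$-regular graph $X'$ on the same vertex set such that*

1. *every adjacency eigenvalue of $X'$, other than the simple eigenvalue $d$, has absolute value less than $2\sqrt{d-1}$;*
2. *every edge of $X'$ joins vertices at distance at most $C\log d$ in $X$.*

*For fixed $d,d_0,\lambda_0$, a Las Vegas algorithm finds $X'$ in expected time polynomial in $n$.*

Take $d$ to be the least even integer above $4/\lambda^2$.

**Corollary 1.2.** *For every $\lambda\in(0,1)$, every sufficiently large $(d_0,\lambda_0)$-expander can be transformed into a $(d,\lambda)$-expander with $d\le4/\lambda^2+2$, whose edges are walks of length $O(\log(2/\lambda))$.*

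The eigenvalue bound is optimal by Alon–Boppana. The radius is optimal up to the constant $C$, because a ball of that radius must contain $d$ vertices.

### 1.3 Applications

**Monotone expanders.** Bourgain and Yehudayoff [BY13] construct expanders on $[n]$ from boundedly many monotone partial maps. Symmetrize such a graph, add loops to make it regular, and apply Theorem 1.1. Pairs at distance $O(\log d)$ are covered by $d^{O(1)}$ compositions of the maps and their inverses, and these compositions are monotone. So the almost Ramanujan monotone expanders of [JMRW22] can be made Ramanujan.

**Corollary 1.3.** *For every $d\ge3$ and all large $n$ with $dn$ even, there is a $d$-regular Ramanujan graph on $[n]$ whose edges are covered by $d^{O(1)}$ monotone partial maps.*

### 1.4 Techniques

Give each vertex $d$ half-edges. We partition these into clusters of small diameter in $X$, so that the clusters expand well and form almost no short cycles. We then take a uniform perfect matching inside each cluster.

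To analyze this graph we merge the clusters one at a time, ending at the uniform configuration model. That model is Ramanujan with constant probability [HMY24]. There are $\Theta(n)$ merges, so we need the average effect of a merge on a smoothed indicator of the Ramanujan property to be $o(1/n)$.

A merge re-pairs a few edges, and its effect is a power series in the entries of the non-backtracking resolvent at these edges. We show that the expected effect does not depend on where the edges are. Each entry is a sum of entries further out in the graph. Switchings turn the paths leading there into random walks on the clusters, and these walks forget their starting points. The switchings cause corrections of higher degree, which we treat by induction. Finally, edges taken from a single cluster can be re-paired without changing the distribution, so the expected effect is negligible.

**Earlier ideas.** Expanding a resolvent under switchings, and iterating the expansion along a growing forest, comes from [BHY19, HY24, HMY24]. Comparing ensembles through smooth statistics follows [TV11, EYY12]. Our clusters use the Local Lemma, as in [Kun13, BFK20], together with the connected-set argument of [BL06]. The new step is the comparison when every edge has only boundedly many possible positions.

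### 1.5 Discussion

The construction of [JMRW22] has three features that ours lacks. It is deterministic, it works for every $n$, and it sends Cayley graphs to Cayley graphs. Theorem 1.1 does not improve their Cayley graph theorem. We also do not know how to derandomize our algorithm.

### 1.6 Outline

Section 2 sets up the resolvent. Section 3 constructs the clusters. Section 4 proves that the resolvent entries between distant half-edges are small. Section 5 carries out the comparison and proves Theorem 1.1.

## 2 Preliminaries

Throughout, $d,d_0,\lambda_0$ are fixed, $n\to\infty$, and $q=d-1$. Implied constants may depend on $d,d_0,\lambda_0$, except in exponents, where they are absolute. The notation $\tilde O$ also hides powers of $\log n$. We write $\mathsf J$ for the projection onto constant vectors.

Fix absolute constants $1\gg a_1\gg a_2\gg a_3>0$, each sufficiently small in terms of the previous ones. Put
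$$r=\lfloor a_1\log_qn\rfloor,\qquad \ell=32r,\qquad \Lambda_0=q^{-8r},\qquad \varsigma=q^{-4r},$$
$$\ell_1=\lfloor a_2\log_qn\rfloor,\qquad k_*=\lceil10/a_2\rceil,\qquad \ell_0=\lceil a_3\log_qn\rceil .$$

### Quoted results

Write $d=\theta_1\ge\dots\ge\theta_n$ for the adjacency eigenvalues of a $d$-regular graph, and $\nu$ for the Kesten–McKay law on $[-2\sqrt q,2\sqrt q]$.

**Theorem 2.1** ([HMY24, Theorems 1.1 and 1.2]). *For a uniformly random simple $d$-regular graph the following hold.*

1. *For every $\epsilon>0$, with probability $1-o(1)$, each $\theta_i$ with $i\ge2$ is within $n^{-2/3+\epsilon}\min(i,n+1-i)^{-1/3}$ of the corresponding quantile of $\nu$.*
2. *For a constant $c_d>0$, both $c_dn^{2/3}(\theta_2-2\sqrt q)$ and $c_dn^{2/3}(-\theta_n-2\sqrt q)$ converge to the Tracy–Widom$_1$ law. This law has mass greater than $0.8$ on the negative axis.*

**Theorem 2.2** ([MT10], [HSS11, Theorem 2.2]). *Take independent variables and a family of bad events, where the event $B$ fixes the values of $|B|\ge1$ variables. Give $B$ the weight $2^{|B|}\Pr[B]$. Suppose the events involving any one variable have total weight at most $\epsilon\le1/4$. Then the Moser–Tardos algorithm avoids all bad events after an expected linear number of resamplings. An event depending on $j$ variables holds for its output with at most $e^{2\epsilon j}$ times its original probability.*

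This is the general Local Lemma with $x_B$ equal to the weight of $B$.

**Theorem 2.3** ([EP62]). *For every $t$, every multigraph of sufficiently large cycle rank has $t$ edge-disjoint cycles.*

### Stubs and walks

Let $V$ be the vertex set of $X$. The *stubs* are the elements of $\Omega=V\times[d]$, and distinct stubs at one vertex are *siblings*. Let $K$ be the $0/1$ sibling matrix on $\Omega$, and let $S$ be the $\Omega\times V$ incidence matrix. We identify a perfect matching $\sigma$ of $\Omega$ with its permutation matrix and with the $d$-regular multigraph it defines. The adjacency matrix of this graph is $A=S^T\sigma S$.

The *children* of a stub $x$ are the stubs $\sigma s$ with $s$ a sibling of $x$. This defines descendants and the *forward tree* of $x$. A *walk of length $j$ from $x$ to $y$* passes to a descendant of $x$ at depth $j$ and then to its sibling $y$. These non-backtracking walks are counted by the symmetric matrix $K(\sigma K)^j$.

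A ball of radius $10\ell$ is *tangled* if it contains two cycles. Let $\mathcal T$ be the set of matchings with no tangled ball. Call a stub *free* if its descendants up to depth $2\ell$ lie at distinct vertices. For $\sigma\in\mathcal T$, inspection of walks in a unicyclic graph gives two facts.

* **(T1)** Two stubs are joined by $O(1)$ walks of each length at most $2\ell$.
* **(T2)** For $j\le2\ell$, all but $O(1)$ of the $q^j$ descendants of a stub at depth $j$ are free.

We also use a fact about arbitrary graphs.

* **(T3)** Let $B$ be a forest with $i$ components in a connected graph of cycle rank $k$. Among the other edges meeting $B$, all but $2(k+i)$ are *pendant*, meaning that they are bridges cutting off trees disjoint from $B$.

To see this, contract $B$ and choose a spanning tree. There are fewer than $k+i$ edges outside it, and each spoils at most two edges at $B$.

### The non-backtracking resolvent

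For $z=E+\mathrm i\eta$ with $\eta>0$, define $u$ by $z=1/u+qu$ and $|u|<q^{-1/2}$. Put $G=(z-A)^{-1}$ and
$$R=uK(I-u\sigma K)^{-1}=\sum_{j\ge0}u^{j+1}K(\sigma K)^j .$$
The series converges for small $u$, and identities between walk sums extend to all $z$ by analytic continuation. Using $K^{-1}=SS^T/q-I$ and the Woodbury formula, we get
$$(1-u^2)R=(I-u\sigma)SGS^T(I-u\sigma)-u(I-u\sigma). \tag{1}$$
The generating function for non-backtracking walks gives
$$(1-u^2)G=u\,(I+uA+uS^T\sigma R\sigma S). \tag{2}$$

Put $L_z=\sum_i\log(z-\theta_i)$ and $L_z^\nu=n\int\log(z-x)\,d\nu(x)$. The Stieltjes transform of $\nu$ is $u/(1-u^2)$, so taking traces in (1) gives
$$\operatorname{tr}R=(d-2)\,\partial_z(L_z-L^\nu_z). \tag{3}$$

Primes refer to a second matching $\sigma'=\sigma+\xi$. The Ihara–Bass formula and the resolvent identity give
$$e^{L'_z-L_z}=\det(I-\xi R),\qquad R'=R+R\,\Xi R,\qquad \Xi=(I-\xi R)^{-1}\xi . \tag{4}$$

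Split $R=N+F$, where $N$ is the sum of the terms with $j<\ell$, and let $\Lambda(z)=\max_{x,y}|F_{xy}|$. On $\mathcal T$, the entries of $N$ and $\partial_uN$ are $O(1)$ by (T1). Since $q^{-\ell/2}=\Lambda_0^2$, we also have
$$F_{xy}=u\sum_{x'\text{ child of }x}F_{x'y}+O(\Lambda_0^2). \tag{5}$$

We work on the half-lines $\mathcal D=\{\pm2\sqrt q+\mathrm i\eta:\eta\ge\eta_*\}$, where $\eta_*=n^{-3/4}$. On them $|\operatorname{Im}u|=O(\sqrt\eta)$. If $\sigma\in\mathcal T$ and $\Lambda(z)\le1$, then $G$ has bounded entries by (2). The identity $\sum_w|G_{wv}|^2=|\operatorname{Im}G_{vv}|/\eta$ and (1) then give, for bounded $\eta$,
$$\sum_x|R_{xy}|^2=O(1/\eta),\qquad |\partial_zR_{xy}|+|\partial_zF_{xy}|=O(1/\eta). \tag{6}$$

**Lemma 2.4 (Stability).** *Let $\sigma,\sigma'\in\mathcal T$ differ on $O(\log n)$ stubs, and let $\Lambda(z)\le\Lambda_0$. Then $\Xi$ has entries $\tilde O(1)$, and $\Lambda'(z)=\tilde O(\Lambda_0)$. If they differ on $O(1)$ stubs and $\Lambda\le\Lambda_0$ on all of $\mathcal D$, then on $\mathcal D$*
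$$|L'_z-L_z|=O(1),\qquad |\operatorname{Im}(L'_z-L_z)|=O(\sqrt\eta+\Lambda_0).$$

*Proof.* Let $D=N'-N-N'\xi N$. Since $R'-R=R'\xi R$, the polynomial $D$ has only terms of degree greater than $\ell$ in $u$. By (T1) its entries are $\tilde O(\Lambda_0^2)$ throughout the disc $|u|\le q^{-1/2}$. We have
$$(I+\xi N')(I-\xi N)=I+\xi D,\qquad F'(I-\xi R)=F-D+N'\xi F .$$
The first identity shows that $I-\xi N$, and hence $I-\xi R$, has an inverse with entries $\tilde O(1)$ on the support of $\xi$. The second then bounds $F'$.

For the last claim, put $f(u)=\det(I-\xi N)$. This real polynomial has $f(0)=1$, and on the disc it satisfies $|f|\asymp1$ and $|f'|=O(1)$. Thus $\log f$ is Lipschitz on the disc and real on the real axis. By (4) and continuity along $\mathcal D$ from infinity, $L'_z-L_z=\log f(u)+O(\Lambda_0)$. ∎

## 3 Local Clusters from an Arbitrary Expander

Given a partition of $\Omega$ into *clusters* of even size, its *cluster model* is the uniform distribution on matchings $\sigma$ that respect the partition. Let $\Pi$ be the operator that averages over clusters. Put $\bar\sigma=\mathbb E\sigma$ and $P=\bar\sigma K/q$.

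The *incidence graph* has the vertices and the clusters as nodes, and the stubs as edges. The matrix $P$ is its non-backtracking random walk. We measure paths and cycles in steps of this walk.

Let $m=d^{b}$, where the integer $b\ge1000/a_3$ is sufficiently large in terms of $d_0$ and $\lambda_0$. Put $g=\lfloor\frac1{10}\log_mn\rfloor$.

**Proposition 3.1.** *In expected polynomial time we can sample a partition that has the following properties with probability $1-o(1)$.*

* **(H1)** *Cluster sizes lie in $[m-3,43dm]$, and all but at most one are divisible by $4$. Each cluster has diameter at most $C\log d$ in $X$, where $C=C(d_0,\lambda_0)$.*
* **(H2)** $\|\Pi K\Pi/q-\mathsf J\|\le m^{-1/20}$.
* **(H3)** *The incidence graph has no cycle of at most $g$ steps.*
* **(H4)** $\operatorname{tr}P^j\le n^{a_2}$ *for* $1\le j\le\ell_0$.

### 3.1 The Construction

*Proof.* In this proof, $C$ depends only on $d_0,\lambda_0$, and $C_0$ is absolute.

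**Cells.** By expansion, balls of some radius $r_0\le C\log m$ in $X$ have at least $m$ vertices. Take the Voronoi regions of a maximal set of vertices at mutual distance greater than $2r_0$. Each region has at least $m$ vertices and radius at most $2r_0$.

The cube of a connected graph has a Hamiltonian path, so the regions can be listed with consecutive ones at distance $O(r_0)$. Concatenate them, and cut the list into cells $V_1,\dots,V_k$ with sizes in $[m,2m)$. Each union $V_i\cup V_{i+1}$ has diameter at most $C\log m$.

**Random assignment.** Let $T$ be the transition matrix of a walk of length at most $C\log m$ in $X$, with $\lambda_1:=\|T-\mathsf J\|\le m^{-30}$. The first stub of a vertex $v$ is assigned to the cell of $v$. Each other stub of $v$ is assigned independently to the cell of a sample from $T(v,\cdot)$.

At the end, for $i=1,\dots,k-1$ in turn, we move at most three first stubs of $V_i$ to cell $i+1$, to make the number of stubs in cell $i$ divisible by $4$. The resulting sets are the clusters. We apply Theorem 2.2, before this final adjustment, to three kinds of bad events.

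**Short cycles.** For $j\le g$, forbid distinct vertices $v_1,\dots,v_j$ with stubs $x_i\ne y_i$ at $v_i$ such that, cyclically, the cell indices of $y_i$ and $x_{i+1}$ differ by at most one.

Let $H_{vw}$ indicate that the cell indices of $v$ and $w$ differ by at most one. The row sums of $H$ are at most $6m$. At least one of $x_i,y_i$ is random for each $i$. So the total probability of such configurations through a given random stub is at most $2d^{2j}$ times the largest entry of a product
$$TH\,T^{e_2}H\cdots T^{e_j}H\,T^{e},\qquad e_i\in\{1,2\},\quad e\in\{0,1\}.$$
Write each of the first $j$ powers of $T$ as $\mathsf J$ plus a remainder, and expand at the first occurrence of $\mathsf J$. This bounds every entry by
$$(6m\lambda_1)^j+j(12m)^j/n. \tag{7}$$
Since $(48d^2m)^g\le n^{1/5}$, the weight of these events per variable is at most $m^{-3}$.

**Large loads.** Forbid $s=40dm$ random stubs from choosing the same cell. The mean load is at most $2dm$, so the weight per variable is at most $2(4edm/(s-1))^{s-1}\le2^{-m}$.

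**Dense small sets.** Put $\beta=m^{-1/8}$. Call two cells adjacent if some vertex can send stubs to both. This graph has degree at most $\Delta=m^C$. For a connected set $I$ of $t\le\beta k$ cells, forbid $s=\lceil200d^2\beta mt\rceil$ vertices from each having two stubs in $I$.

By the expander mixing lemma, the expected number of sibling pairs in $I$ is at most $\mu=3d^2\beta mt$. Hence the weight per variable from sets of size $t$ is at most
$$\Delta(e\Delta)^t\cdot4d\,\bigl(4e\mu/(s-1)\bigr)^{s-1}\le m^{-4}2^{-10t}.$$
We give the algorithm only the events with $t\le\log n$, so that there are polynomially many events in all. Theorem 2.2 applies with $\epsilon=m^{-2}$. It also shows that the output avoids the events with larger $t$ with probability $1-o(1)$.

This proves (H1) and (H3).

**Proof of (H4).** By (7) and Theorem 2.2, the expected number of cycles of $j>g$ steps is at most $2(j+1)(48d^2m)^j$, because $n\lambda_1^j\le1$. By Markov's inequality, with probability $1-o(1)$ the sum of $(2/m)^{\text{length}}$ over cycles of at most $\ell_0$ steps is $n^{O(a_3)}$.

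A closed non-backtracking walk contains a cycle as a consecutive segment. Fix this segment and sum over the rest of the walk. This bounds $\operatorname{tr}P^j$ by $O(j^2)$ times the above sum, which gives (H4).

**Proof of (H2).** Let $\Gamma_{ii'}$ count the ordered sibling pairs in clusters $i,i'$, and put $\Gamma^0_{ii'}=dq|V_i||V_{i'}|/n$. We claim that $M=\Gamma-\Gamma^0$ satisfies
$$|\mathbf 1_I^TM\mathbf 1_{I'}|\le C_0d^4\beta m\,(|I|+|I'|) \tag{8}$$
for all $I,I'$. The final adjustment changes the left side by at most $C_0d(|I|+|I'|)$, so we may ignore it.

If $|I\cup I'|\le\beta k$, apply the small-set condition to each component of $I\cup I'$. Otherwise use Hoeffding's inequality. Under the product measure, $\mathbf 1_I^T\Gamma\mathbf 1_{I'}$ deviates from its mean by more than $\beta^2n$ with probability at most $2e^{-2\beta^4n/d^4}$. The mean is within $d^2\lambda_1n$ of $\mathbf 1_I^T\Gamma^0\mathbf 1_{I'}$. The probability bound absorbs both the $4^k$ choices of sets and the factor $e^{2dn/m^2}$ from Theorem 2.2. This proves (8) with probability $1-o(1)$.

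Write $\alpha=C_0d^4\beta m$. The absolute row sums of $M$ are at most $\gamma=C_0d^2m$. For nonnegative vectors $f,f'$ we have
$$f^TMf'=\iint\mathbf 1_{f>s}^TM\mathbf 1_{f'>t}\,ds\,dt .$$
Use (8) where $\max(s/t,t/s)\le\sqrt{\gamma/\alpha}$, and the row sums elsewhere. The result is at most $\sqrt{\alpha\gamma}(\|f\|^2+\|f'\|^2)$ in absolute value. Therefore $\|M\|\le4\sqrt{\alpha\gamma}$.

On cluster-constant functions, $\Pi K\Pi$ is $\Gamma$ normalized by the cluster sizes. So it is within $C_0d^3\beta^{1/2}$ of a matrix of rank one. Its top eigenvalue is $q$, attained on constants, and (H2) follows. ∎

### 3.2 Merging the Clusters

Fix a partition satisfying (H1)–(H4), and order its $k$ clusters uniformly at random. The *pool* $U_j$ is the union of the first $j$ clusters. Let $\mu_j$ be the cluster model in which the pool is treated as one cluster. Then $\mu_1$ is our local model, and $\mu_k$ is the configuration model.

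Call $U_j$ *admissible* if $j\ge n^{0.01}$, or if its clusters are pairwise more than $g/10$ steps apart. At most $n^{1/20}$ clusters lie within $g/10$ steps of a given one. Hence
$$\sum_j\Pr[U_j\text{ is not admissible}]=o(1). \tag{9}$$

From now on, $\Pi$, $\bar\sigma$ and $P$ refer to $\mu_j$ for an admissible pool. Given $\sigma$, let $J_\sigma$ move a stub to a uniform stub of its cluster outside its own edge. Call a walk *slow* if it has a step through a pool of at least $n^{0.01}$ clusters, or has $\lfloor g/35\rfloor$ consecutive steps outside the pool.

**Lemma 3.2.**

1. *For $i\ge\ell_0-1$, all entries of $P^i$ and of $(J_\sigma K/q)^i$ are within $n^{-4}$ of $1/(dn)$.*
2. *$\operatorname{tr}P^i\le2n^{a_2}$ for all $i\ge1$.*
3. *The slow walks of $i$ steps between two given stubs have total probability $O(i\,n^{-1/400})$. If a closed non-backtracking walk is cut at two vertices, one of the pieces is slow.*

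*Proof.* Merging clusters preserves (H2). Both $\bar\sigma$ and $J_\sigma$ are within $3/m$ of $\Pi$ in norm. So every two steps contract the complement of the constants by $m^{-1/21}$, which gives (1).

For (2) with $i\le\ell_0$, walks avoiding the pool contribute at most $n^{a_2}$. Those with a specified step in the pool contribute at most $2$. Larger $i$ are covered by (1).

For (3), a step through a large pool has entries $O(n^{-0.01})$. By (H3), a product of $\lfloor g/35\rfloor$ steps outside the pool has entries at most $n^{-1/400}$. All other factors are doubly substochastic, which gives the first claim. For the second, a closed walk avoiding the pool has more than $g$ steps. A closed walk meeting a small admissible pool makes at least $g/10-1$ steps between consecutive visits. ∎

Now pair the edges of $\sigma$ uniformly at random inside each cluster. We call the resulting sets of four stubs *blocks*. At most one edge is left over, and it forms a block by itself. The *block graph* is the incidence graph of vertices and blocks.

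**Lemma 3.3.** *Let $\sigma\sim\mu_j$ for an admissible pool.*

1. *The expected number of vertices in tangled balls is at most $n^{-1/500}$.*
2. *With probability $1-n^{-4}$, every ball of radius $30\ell$ in the block graph has cycle rank at most an absolute constant $k_0$.*

*Proof.* Take pairs of stubs that form a forest on $\Omega$, each pair lying in some cluster $c$. The probability that every pair lies within a block is at most $\prod27/|c|$. This follows by placing the stubs of each cluster uniformly into slots and using $|c|(|c|-1)\cdots(|c|-s+1)\ge(|c|/3)^s$. So we can count a pattern with $i$ steps by its probability under $P$, at the cost of a factor $(27q)^i$.

A tangled ball contains a subgraph with $O(\ell)$ edges that is either a theta graph, or two edge-disjoint cycles joined by a path of length at least zero. In either case the subgraph consists of a closed walk, a slow walk with prescribed ends, and possibly a connecting path. By Lemma 3.2, the expected number of such subgraphs is $n^{O(a_1)+a_2-1/400}$. This gives (1).

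For (2), choose $k_0$ from Theorem 2.3 with $t=2400$. A ball of larger cycle rank contains $t$ edge-disjoint cycles and paths connecting them, with $O(k_0\ell)$ steps in total. Choose the paths to form a tree after the cycles are contracted. Each cycle is slow, so the expected number of such subgraphs is at most $n^{1+O(k_0a_1)-t/400}\le n^{-4}$. ∎

## 4 A Local Law at the Spectral Edge

We first define two smooth statistics. Let $\mathcal Z\subset\mathcal D$ consist of the points with $\eta=\eta_*2^{i\Lambda_0^2}\le20q^2$, for integers $i\ge0$. Then $|\mathcal Z|\le n^{0.01}$, and $\mathcal Z$ includes the points with $\eta=2\eta_*$. Put
$$\psi(x)=2\arg(x+\mathrm i\eta_*)-\arg(x+2\mathrm i\eta_*),$$
$$Y=\sum_{i\ge2}\bigl[\psi(2\sqrt q-\theta_i)+\psi(2\sqrt q+\theta_i)\bigr],\qquad Z=n^{-0.2}\sum_{z\in\mathcal Z}|L_z-L_z^\nu|^2 .$$

We have $0\le\psi(x)\le3(\eta_*/x)^3$ for $x>0$, and $\psi(x)\ge\pi/2$ for $x\le0$. Hence **$Y\le1$ implies conclusion 1 of Theorem 1.1**. Also, $Y$ is an affine function, with bounded coefficients, of $\operatorname{Im}L_z$ at the four points $z\in\mathcal Z$ with $\eta\in\{\eta_*,2\eta_*\}$.

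Define
$$\mathcal S=\{\sigma\in\mathcal T:Y\le1,\ Z\le1\},\qquad \mathcal G=\{\sigma\in\mathcal T:\Lambda\le\Lambda_0\text{ on }\mathcal D\}.$$

**Proposition 4.1 (Local Law).** *For an admissible pool, $\mu_j(\mathcal S\setminus\mathcal G)\le n^{-3}$.*

We improve the bound $\Lambda\le\Lambda_0$ in two stages, and then use continuity in $\eta$. Call two stubs *separated* if their forward trees of depth $\ell$ are vertex-disjoint trees.

### 4.1 Separated Stubs

**Lemma 4.2.** *With probability $1-n^{-3}$, the following holds for every $z\in\mathcal Z$. If $\sigma\in\mathcal T$ and $\Lambda(z)\le\Lambda_0$, then $|F_{xy}|=O(q^{-2r}\Lambda_0)$ for all separated $x,y$.*

*Proof.* Sample the blocks, and assume the event of Lemma 3.3(2). Fix $x,y,z$, and let $\mathcal B$ be the ball of radius $30\ell$ around $x$ in the block graph. Consider three connected subgraphs of the block graph:

* the forward tree of $x$ to depth $4r$, together with the blocks of its edges;
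* the forward tree of $y$ to depth $\ell$, together with the blocks of its edges;
* the leftover block, if there is one.

Apply (T3) to a spanning forest of those that lie in $\mathcal B$. It shows that all but $O(1)$ descendants $x'$ of $x$ at depth $4r$ are *clean*, meaning that every sibling of $x'$ is a pendant edge of $\mathcal B$.

Call a clean $x'$ *heavy* if some descendant $x''$ of $x'$, a further $\ell_0$ steps down, has $|R_{x''y}|>q^{-14r}$. For these pairs $R_{x''y}=F_{x''y}$. If fewer than $100$ descendants are heavy, then (5) gives
$$|F_{xy}|=O(q^{-2r}\Lambda_0)+O(q^{2r+\ell_0/2}q^{-14r})=O(q^{-2r}\Lambda_0).$$
It remains to show that $100$ heavy descendants are unlikely.

**Switching.** Take $100$ heavy descendants, and a witnessing path from each. Every edge of these paths lies in its own block. Re-pair each such block by a fixed rule, so that the two stubs of the path edge end up in different edges. Call the result $\sigma'$. The paths determine the original pairings, so the map on (matching, blocks, paths) is injective. It also preserves probability.

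All changes take place in pendant trees. A ball of radius $10\ell$ in $\sigma'$ that contains a new edge lies in $\mathcal B$. Its cycles avoid the pendant trees, and they lie in a ball of the same radius in $\sigma$. Hence $\sigma'\in\mathcal T$.

Let $W$ be the set of switched stubs. In $\sigma$, no walk of length less than $\ell$ leads from a path endpoint $x''$, or from $y$, to $W$. By (4) and Lemma 2.4,
$$R'_{x''y}=R_{x''y}+\tilde O(\Lambda_0^2),\qquad \Lambda'(z)\le1 .$$
So every endpoint lies in the set $H=\{w:|R'_{wy}|>q^{-14r}/2\}$. This set depends only on $\sigma'$, and (6) gives $|H|\le n^{0.8}$.

**Counting.** Condition on $\sigma'$. Each path starts at one of the $q^{4r}$ descendants of $x$ at depth $4r$. At each step it crosses from one edge of a block to the other, and all these blocks are distinct.

The blocks are still a uniform pairing of the edges. So prescribed crossings occur with probability at most $\prod6/|c|$, where $c$ runs over the clusters of the crossings. By Lemma 3.2(1), the expected number of $100$-tuples of such paths ending in $H$ is at most
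$$\bigl(q^{4r}(6q)^{\ell_0}\cdot2n^{0.8}/(dn)\bigr)^{100}\le n^{-10}.$$
A union bound over $x,y,z$ finishes the proof. ∎

### 4.2 All Pairs of Stubs

**Lemma 4.3.** *Let $\sigma\in\mathcal S$, and let $z$ be a point of $\mathcal Z$ that is not the highest on its half-line. Suppose that $\Lambda\le\Lambda_0$ at $z$ and above it, and that the conclusion of Lemma 4.2 holds at $z$. Then $\Lambda(z)=O(\varepsilon)$, where $\varepsilon=q^{-r/2}\Lambda_0$.*

*Proof.* **Reduction to the diagonal.** Fix stubs $a,a'$, and let $B$ be the union of the balls of radius $r$ around their vertices. An *exit* is a stub outside $B$ that is matched to a stub in $B$. There are $O(q^r)$ exits.

All but $O(1)$ exits are free and pairwise separated; call these *good*. This follows from (T3). Apply it in one ball of radius $10\ell$ if $a,a'$ are within distance $5\ell$, and in two disjoint balls otherwise.

Iterate (5) from $a$, stopping each walk at its first exit or after $3r$ steps. By (T1), an exit $x$ receives a coefficient $\alpha_x=O(q^{-r/2})$. Only $O(q^r)$ walks stay in $B$ for $3r$ steps. Therefore, entrywise,
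$$F_{a,\cdot}=\sum_{x\text{ good}}\alpha_xF_{x,\cdot}+O(\varepsilon).$$
The sum on the right has entries $O(\Lambda_0)$. It satisfies (5) in its second index with error $O(q^{r/2}\Lambda_0^2)$. Expanding it from $a'$ in the same way gives
$$F_{aa'}=\sum_{x,y\text{ good}}\alpha_x\alpha'_yF_{xy}+O(\varepsilon).$$
The terms with $x\ne y$ contribute $O(q^r\cdot q^{-2r}\Lambda_0)$, and $\sum_x|\alpha_x\alpha'_x|=O(1)$. So it suffices to bound $\delta(x):=F_{xx}$ for free $x$.

**Averaging the diagonal.** Put $Q=K\sigma/q$. The descendants of a free stub $x$ at depth $r$ are pairwise separated. So (5) gives
$$\delta(x)=(qu^2)^r\,Q^r\delta(x)+O(\varepsilon).$$
By (T2), it follows that $Q^r\delta=(qu^2)^rQ^{2r}\delta+O(\varepsilon)$ at every stub.

Since $Y\le1$, the graph is Ramanujan. By (1), $R$ is then bounded on the complement of the constants for $|u|\le q^{-3/4}$. Cauchy's estimate gives $\|Q^t-\mathsf J\|=O(q^{-t/4})$. Iterate the last relation $O(1)$ times, until $t\ge12\log_qn$. As $|qu^2|\le1$, we obtain
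$$|\delta(x)|\le|\operatorname{tr}F|/(dn)+O(\varepsilon)\qquad\text{for free }x.$$

**The trace.** We have $N_{xx}=0$ for free $x$. Since $Q$ is doubly stochastic, (T2) shows that the fraction of stubs that are not free is $O(q^{-2\ell})$. Thus $\operatorname{tr}N/n=O(\varepsilon)$.

Compare $z$ with the next point of $\mathcal Z$ above it, which is at distance $\Theta(\Lambda_0^2\eta)$. By (3), (6) and $Z\le1$,
$$|\operatorname{tr}R|/n=O\bigl(n^{0.1}/(n\Lambda_0^2\eta)+\Lambda_0^2\bigr)=O(\varepsilon).\qquad∎$$

*Proof of Proposition 4.1.* Let $\sigma\in\mathcal S$ satisfy the event of Lemma 4.2. For $\eta\ge10q^2$, the series for $R$ gives $\Lambda\le\Lambda_0/2$.

Now descend along $\mathcal Z$. Suppose $\Lambda\le\Lambda_0/2$ at one point. By (6), $\Lambda$ increases by $O(\Lambda_0^2)$ on the way to the next point. Lemma 4.3 then restores the bound $\Lambda_0/2$. ∎

## 5 Comparison with the Uniform Model

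Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put
$$\Phi=\mathbf 1_{\mathcal T}\,\chi(Y)\chi(Z).$$

**Theorem 5.1 (Comparison).** $\mathbb E_{\mu_1}\Phi=\mathbb E_{\mu_k}\Phi+o(1)$.

**Coordinates.** For $z\in\mathcal Z$, let $\varsigma_z=\varsigma$ if $\eta\le2\eta_*$, and let $\varsigma_z=1$ otherwise. Define a norm on $\mathbb C$ by
$$\|w\|_z=|\operatorname{Re}w|+|\operatorname{Im}w|/\varsigma_z .$$
It is submultiplicative, and $\|u^i\|_z=O(q^{-i/2})$ for $i=O(\log n)$.

Let $\mathbf L(\sigma)$ be the real vector with coordinates $\operatorname{Re}L_z$ and $\operatorname{Im}L_z/\varsigma_z$. Write $\chi(Y)\chi(Z)=\phi(\mathbf L)$. Each derivative of $Y$ in these coordinates is $O(\varsigma)$. Each derivative of $\chi(Z)$ gains a factor $O(n^{-0.1})$, and there are at most $2n^{0.01}$ coordinates. Hence
$$\sum_{1\le|\alpha|\le k_*}\sup|\partial^\alpha\phi|=O(\varsigma). \tag{10}$$

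### 5.1 Records

Condition on an admissible pool $U=U_j$ and on the size of the next cluster $c$. Then $c$ is uniform among the $n_j$ remaining clusters of that size. Put $\Theta=1/j+1/n_j$. There are $O(1)$ possible sizes, so
$$\mathbb E\,\Theta=O\bigl(1/j+1/(k-j)\bigr). \tag{11}$$

Let $\sigma\sim\mu_j$, and fix an even integer $h\le\min(|c|,|U|)$. We start with $h$ distinct edges, chosen, ordered and oriented uniformly at random, in one of two ways.

* **Type I:** $h/2$ edges from $c$ and $h/2$ edges from $U$.
* **Type II:** all $h$ edges from $U$. We use this only when $|U|\ge2|c|$.

We record these edges as an abstract forest $\mathcal F$ with a map to $\sigma$. A stub of the forest is *open* if its edge has not been recorded. The record may be extended at an open stub $x$ in two ways.

* An *edge move* records $\{x,\sigma x\}$.
* A *double move* records $\{x,\sigma x\}$, samples $y$ from $J_\sigma(x,\cdot)$, and also records $\{y,\sigma y\}$.

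Every endpoint reached becomes a new abstract vertex, and its other stubs are put in a fresh uniformly random order. The instructions thus determine the abstract forest, which is the same for both types.

Our records will have $O(\log n)$ vertices and use at most $2k_*^2\ell_0<\ell_1$ successive moves. A record is *generic* if, after it is continued by edge moves from all open stubs to depth $\ell_1$, its vertices have distinct images.

**Lemma 5.2.** *A record fails to be generic with probability at most $n^{5a_2}\Theta$. It meets a tangled ball with probability $\tilde O(n^{-1/500}\Theta)$.*

*Proof.* Given $\sigma$, each recorded stub is obtained from an initial stub by doubly stochastic moves. So it equals any given stub with probability at most $\Theta$. The second claim now follows from Lemma 3.3(1).

For the first claim, regard the initial edges of one cluster as chosen in a single move. Until two vertices coincide, we can couple the exploration with a process in which each move independently picks distinct uniform stubs of the cluster. In that process, the vertices linked by moves form one or two independent trees. Each path in them is a $P$-walk, with starting probabilities at most $\Theta$.

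Two vertices in different trees coincide with probability $O(\Theta)$. Within one tree, a closest coinciding pair closes up a non-backtracking walk. If both ends of the path use the same stub, merge the two steps through its cluster, using $\sum_s\bar\sigma_{xs}\bar\sigma_{sx'}\le\bar\sigma_{xx'}$ for $x\ne x'$. By Lemma 3.2(2), a given pair is a closest coinciding pair with probability $O(n^{a_2}\Theta)$. There are $\tilde O(n^{2a_2})$ pairs. ∎

Let $R^{\mathcal F}$ be the finite sum that defines $R$, taken over walks in the abstract forest. On the stubs of the record, put $E=R-R^{\mathcal F}$. If $\sigma\in\mathcal G$, then $\|E_{xy}\|_z=O(1)$.

Call a stub *terminal* if its edge is recorded and all its siblings are open. If $x$ is terminal, then $E_{xy}=R_{xy}$ for every stub $y$ on a recorded edge.

**Lemma 5.3 (Expansion).** *Suppose the record is generic. Let $\sigma'=\sigma+\xi$ be obtained by re-pairing recorded edges so that $\mathcal F$ becomes another forest $\mathcal F'$. Suppose that $\sigma,\sigma'\in\mathcal T$ and that one of them is in $\mathcal G$. Put $\Xi_0=\xi+\xi R^{\mathcal F'}\xi$. Then $\|E_{xy}\|_z=\tilde O(q^{-\ell_1/2})$, and*
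$$L'_z-L_z=\operatorname{tr}\log(I-\Xi_0E).$$
*For terminal stubs $x,y$,*
$$R'_{xy}=R_{xy}+\bigl[E(I-\Xi_0E)^{-1}\Xi_0E\bigr]_{xy}.$$

*Proof.* By Lemma 2.4, $\Lambda=\tilde O(\Lambda_0)$ on $\mathcal D$. By genericity, a walk between recorded stubs that leaves $\mathcal F$ has length greater than $\ell_1$. Together with (T1), this gives the bound on $E$.

The non-backtracking matrix of a forest is nilpotent. Hence $\det(I-\xi R^{\mathcal F})=1$ and $(I-\xi R^{\mathcal F})^{-1}\xi=\Xi_0$. Therefore
$$I-\xi R=(I-\xi R^{\mathcal F})(I-\Xi_0E).$$
Both formulas follow from (4). The logarithm is the principal one, because $E$ is small along all of $\mathcal D$. ∎

Call $\operatorname{Re}E_{xy}(z)$ and $\operatorname{Im}E_{xy}(z)/\varsigma_z$ the *variables*. By Lemma 5.3, the changes in $\mathbf L$ and in the terminal entries of $R$ are power series in the variables. Their coefficients depend only on the abstract forests. Since $\|\cdot\|_z$ is submultiplicative, the coefficients of each bounded degree have total size $\tilde O(1)$. The terms of degree at least $k_*$ sum to $O(n^{-4})$.

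### 5.2 The Location of a Record Does Not Matter

A *monomial of degree $i\le k_*$* is a function
$$\Psi=\mathbf 1_{\mathcal G}(\sigma)\,w(\mathbf L(\sigma))\,e_1\cdots e_i .$$
Here the $e_t$ are variables, and $w$ is a smooth function supported in $\{Y\le1,Z\le1\}$ with
$$\sum_{|\alpha|\le k_*-i}\sup|\partial^\alpha w|\le1 .$$
Every monomial is $O(1)$.

**Proposition 5.4.** *For a monomial of positive degree on the initial record, the expectations under Types I and II differ by at most $n^{6a_2}\Theta+n^{-2}$.*

*Proof.* Put $\varepsilon_0=n^{5a_2}\Theta+n^{-5/2}$. The three steps below make up one *round*. Let $\delta_i$ be the largest difference of expectations over monomials of degree at least $i$, on records built in at most $i-1$ rounds.

A monomial of degree $k_*$ is $O(n^{-4})$ on generic records, so $\delta_{k_*}=O(\varepsilon_0)$. We show that, for $1\le i<k_*$,
$$\delta_i\le\tilde O\bigl(q^{4k_*^2\ell_0}\bigr)(\delta_{i+1}+\varepsilon_0). \tag{12}$$
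This proves the proposition, because $a_3$ is small in terms of $a_2$. It suffices to treat a monomial of degree exactly $i$.

**Step 1: move the indices outward.** Put $H=2k_*\ell_0$. On a generic record, a walk counted by $E_{xy}$ must travel at least $H$ edges away from $\mathcal F$. Decompose it at the first and last times it is that far away. This gives the exact identity
$$E_{xy}=\sum u^{p+p'}R_{x'y'} .$$
Here $x'$ and $y'$ run over the descendants of $x$ and $y$ reached by leaving $\mathcal F$ and following exactly $H$ further edges, and $p,p'$ are their depths.

Substitute this identity into the monomial. We obtain a linear combination with total coefficient $\tilde O(q^{2iH})$. For each term, extend the record by edge moves along its $2i$ paths. The term is then a monomial of degree $i$ whose indices are all terminal. By Lemma 5.2, non-generic records cost $O(\varepsilon_0)$ per unit of coefficient. Fix one such term $\Psi$.

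**Step 2: switch a window.** At each depth from $1$ to $H$, group the $2i$ paths according to the edge they use. This partition is refined fewer than $2k_*$ times. So there is a window of $\ell_0$ consecutive depths in which it is constant.

Inside this window, replace each edge move by a double move. There are two ways to continue after a double move:

* in version A, the path continues from $\sigma x$;
* in version B, the path continues from $y$.

Version A has the same expectation as before.

Given an outcome of version B, re-pair each double move of the window as $\{x,y\},\{\sigma x,\sigma y\}$, obtaining $\sigma'$. This is a bijection from the generic outcomes of B to the generic outcomes of A. It preserves probability, since $\mu_j$ is uniform and each choice of $y$ has a probability depending only on the size of its cluster. Consequently
$$\mathbb E_A\Psi(\sigma)=\mathbb E_B[\mathbf 1_{\rm generic}\Psi(\sigma')]+O(\varepsilon_0).$$

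If exactly one of $\sigma,\sigma'$ is in $\mathcal T$, then the record meets a tangled ball of the other. So by Lemma 5.2 and Proposition 4.1, outside an event of probability $O(\varepsilon_0)$, the matchings are both in $\mathcal T$ or both outside it, and neither is in $\mathcal S\setminus\mathcal G$.

If neither is in $\mathcal S$, all the monomials in question vanish. Otherwise Lemma 5.3 applies. Expand the variables of $\sigma'$, and expand $w(\mathbf L(\sigma'))$ by Taylor's theorem. This gives
$$\Psi(\sigma')=\Psi(\sigma)+\sum_tc_t\Psi_t(\sigma)+O(n^{-4}),\qquad \sum_t|c_t|=\tilde O(1).$$
The $\Psi_t$ are monomials of degree greater than $i$ on the record of version B. The expansion is the same for Types I and II. So these terms contribute $\tilde O(\delta_{i+1}+\varepsilon_0)$ to the difference of expectations.

**Step 3: mix.** It remains to compare $\mathbb E_B\Psi(\sigma)$ for the two types. Condition on $\sigma$ and on the record before the window. In the window, the groups of paths perform independent walks that alternate between $J_\sigma$ and $K/q$. By Lemma 3.2(1), their endpoints are within $O(n^{-3})$, in total variation, of independent uniform stubs.

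The indices of $\Psi$ are terminal, so its variables are entries of $R$ itself. The indices are obtained from the endpoints of the window by the same instructions in both types. Also, $\sigma$ has law $\mu_j$ in both types. Hence the two expectations differ by $O(n^{-3})$. This proves (12). ∎

### 5.3 Proof of Theorem 5.1

We first couple $\mu_j$ with $\mu_{j+1}$. Draw $h$ from the law, under $\mu_{j+1}$, of the number of edges between $c$ and $U$. Take a Type I record, and re-pair its edges by a fixed rule that joins its $h$ stubs in $c$ to its $h$ stubs in $U$.

The resulting matching $\sigma'$ has exactly $h$ crossing edges. Its law is invariant under permutations of $c$ and of $U$, and these act transitively on the matchings of $c\cup U$ with $h$ crossing edges. Thus $\sigma'\sim\mu_{j+1}$.

Applying the same rule to a Type II record preserves $\mu_j$. So for Type II we have, exactly,
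$$\mathbb E[\Phi(\sigma')-\Phi(\sigma)]=0 . \tag{13}$$

**Exceptional events.** Assume that $U_j$ and $U_{j+1}$ are admissible. By (9), the remaining cases cost $o(1)$ in total. By Proposition 4.1, we may also assume that neither matching is in $\mathcal S\setminus\mathcal G$.

Next we bound the probability that exactly one of the matchings is in $\mathcal T$. Lemma 5.2 covers the tangled balls of $\sigma$. It also covers those of $\sigma'$ in Type II, where the new edges are uniform edges of the pool.

In Type I, every new edge meets $c$. Given $\sigma'$ and $U_{j+1}$, the cluster $c$ is uniform among the $j+1$ merged clusters. So by Lemma 3.3(1), a new edge lies in a tangled ball with probability $O(n^{-1/500}/j)$. By (11), all these probabilities sum over $j$ to $o(1)$.

**The remaining outcomes.** If neither matching is in $\mathcal S$, then $\Phi$ vanishes on both. Otherwise Lemma 2.4 shows that every coordinate of $\mathbf L$ changes by $O(1)$. By (10),
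$$|\Phi(\sigma')-\Phi(\sigma)|=O(\varsigma). \tag{14}$$
This bound handles the $O(1)$ initial steps at which $|U|<2|c|$ is possible.

At a later step, suppose the record is generic. By Lemma 5.3, Taylor's theorem and (10), the difference $\Phi(\sigma')-\Phi(\sigma)$ is a combination of monomials of positive degree, plus $O(n^{-4})$. The total coefficient is $\tilde O(\varsigma)$, and the combination is the same for both types. On non-generic records we use (14) and Lemma 5.2.

By Proposition 5.4 and (13), apart from the exceptional events, step $j$ changes the expectation of $\Phi$ by at most
$$\tilde O\bigl(\varsigma\,n^{6a_2}\Theta\bigr)+O(n^{-2}).$$
We have $\varsigma=O(n^{-4a_1})$ and $a_2\ll a_1$. Summing over $j<k\le n$ and using (11) gives $o(1)$. ∎

### 5.4 Proof of Theorem 1.1

The configuration model $\mu_k$ is simple with probability tending to $e^{-(d^2-1)/4}$. Conditioned on being simple, it is a uniform simple $d$-regular graph, so Theorem 2.1 applies.

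By Theorem 2.1(1), for any $\epsilon>0$, with probability $1-o(1)$ the eigenvalue counting function differs from that of $n\nu$ by at most $n^{\epsilon}$. Integration by parts gives $|L_z-L_z^\nu|=\tilde O(n^\epsilon)$ on $\mathcal Z$. Hence $Z=o(1)$.

By Theorem 2.1(2) and a union bound, with probability at least $0.6$ all nontrivial eigenvalues have absolute value at most $2\sqrt q-n^{-0.7}$. The number of them within $x$ of either edge is $O(n^\epsilon+nx^{3/2})$. On this event, summing over dyadic ranges gives
$$Y=O\bigl(n^\epsilon\eta_*^3n^{2.1}\bigr)=o(1).$$

Finally, $\sigma\in\mathcal T$ with probability $1-o(1)$, by Lemma 3.3(1). Therefore $\mathbb E_{\mu_k}\Phi\ge\frac12e^{-(d^2-1)/4}$ for large $n$. By Theorem 5.1,
$$\Pr_{\sigma\sim\mu_1}[Y\le1]\ \ge\ \mathbb E_{\mu_1}\Phi\ \ge\ \tfrac13e^{-(d^2-1)/4}.$$

A sample from $\mu_1$ with $Y\le1$ satisfies conclusion 1. It is simple by (H3), and it satisfies conclusion 2 by (H1).

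The algorithm samples the clusters and then the matching. It checks in exact arithmetic that $4qI-A^2+d^2\mathsf J$ is positive definite, and repeats if not. Each attempt takes expected polynomial time and succeeds with probability bounded away from zero. ∎

## References

* [BFK20] I. Benjamini, M. Fraczyk, G. Kun. Expander spanning subgraphs with large girth. arXiv:2012.15502.
* [BHY19] R. Bauerschmidt, J. Huang, H.-T. Yau. Local Kesten–McKay law for random regular graphs. *Comm. Math. Phys.*, 2019.
* [BL06] Y. Bilu, N. Linial. Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica*, 2006.
* [BSS08] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. arXiv:0808.0163.
* [BT08] A. Ben-Aroya, A. Ta-Shma. A combinatorial construction of almost-Ramanujan graphs using the zig-zag product. STOC 2008.
* [BY13] J. Bourgain, A. Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders. *Geom. Funct. Anal.*, 2013.
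* [CC26] G. Cohen, I. Cohen. Wide replacement products meet Gray codes: toward optimal small-bias sets. CCC 2026.
* [EP62] P. Erdős, L. Pósa. On the maximal number of disjoint circuits of a graph. *Publ. Math. Debrecen*, 1962.
* [EYY12] L. Erdős, H.-T. Yau, J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.*, 2012.
* [HMY24] J. Huang, T. McKenzie, H.-T. Yau. Ramanujan property and edge universality of random regular graphs. arXiv:2412.20263.
* [HMZ26] J.-T. Hsieh, S. Mohanty, R. Y. Zhang. Explicit almost-optimal $\varepsilon$-balanced codes via free expander walks. arXiv:2601.12606.
* [HSS11] B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lovász Local Lemma. *J. ACM*, 2011. arXiv:1001.1231.
* [HY24] J. Huang, H.-T. Yau. Spectrum of random $d$-regular graphs up to the edge. *Comm. Pure Appl. Math.*, 2024.
* [JMRW22] F. G. Jeronimo, T. Mittal, S. Roy, A. Wigderson. Almost Ramanujan expanders from arbitrary expanders via operator amplification. FOCS 2022.
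* [Kun13] G. Kun. Expanders have a spanning Lipschitz subgraph with large girth. arXiv:1303.4982.
* [LPS88] A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. *Combinatorica*, 1988.
* [Mar88] G. Margulis. Explicit group-theoretical constructions of combinatorial schemes and their application to the design of expanders and concentrators. *Probl. Inf. Transm.*, 1988.
* [MSS15] A. Marcus, D. Spielman, N. Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. *Ann. of Math.*, 2015.
* [MT10] R. Moser, G. Tardos. A constructive proof of the general Lovász Local Lemma. *J. ACM*, 2010.
* [Nil91] A. Nilli. On the second eigenvalue of a graph. *Discrete Math.*, 1991.
* [OAI26] OpenAI. Deterministic nonbipartite Ramanujan graphs in every fixed degree. Preprint, github.com/openai/math, 2026.
* [RVW00] O. Reingold, S. Vadhan, A. Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders and extractors. FOCS 2000.
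* [TS17] A. Ta-Shma. Explicit, almost optimal, epsilon-balanced codes. STOC 2017.
* [TV11] T. Tao, V. Vu. Random matrices: universality of local eigenvalue statistics. *Acta Math.*, 2011.
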